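\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Anomalous Critical Behavior of Accelerated Nucleation-and-Growth in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Kolmogorov-Avrami-Johnson-Mehl model in which an island of length $x$ grows with velocity $v(x)$. For an arbitrary nucleation rate, we show that island and gap lengths are independent, and we derive a closed equation for the island distribution. For a class of velocities that includes all concave ones, coverage is completed at a finite time $t_c$ if and only if $\int^\infty dx/[xv(x)]$ converges. When $v(x)\simeq x^\alpha$ with $0<\alpha<1$, we prove that the uncovered fraction vanishes with the exponent $\beta=(2-\tau)/(1+\alpha-\tau)$, where $\tau$ is the polydispersity exponent of the coagulation kernel $x^\alpha+y^\alpha$. This exponent is independent of the nucleation mechanism, and it is strictly larger than the value $1/\alpha$ conjectured by Ben-Naim and Krapivsky. For $\alpha>1$ coverage is instantaneous.
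\end{abstract}
\maketitle

\section{Introduction}

Many phase transformations proceed through the random birth of stable islands that spread and merge. The Kolmogorov-Avrami-Johnson-Mehl (KAJM) model \cite{KAJM} describes this process when islands spread at a constant velocity. In one dimension its gap and island distributions are known \cite{Sekimoto,BK}, even for time-dependent nucleation rates \cite{Jun}. Velocities that depend on time or on the gap size have also been studied \cite{Lahiri}. However, an island that collects material over its whole length, as in precursor-mediated adsorption \cite{Filipe}, has a velocity that depends on its own size.

Ben-Naim and Krapivsky \cite{BK} found the gap distribution for the linear law $v(x)=1+x$. They showed that the uncovered fraction $S(t)$ vanishes linearly at a finite time $t_c$, for both instantaneous and continuous nucleation. For $v(x)=(1+x)^\alpha$ they replaced the average velocity by the velocity of the average island. On this basis they conjectured that $t_c$ is finite and that $S$ vanishes as $(t_c-t)^{1/\alpha}$.

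In this work we treat general velocities and nucleation rates without approximation. We first show that the lengths of islands and gaps are mutually independent, so that the island distribution obeys a closed equation. This equation yields a necessary and sufficient condition for coverage in finite time. The closest earlier result of this type is due to Berger, Procaccia, Schmid, and Sharon \cite{Berger}. They studied a lattice model without gaps, growth, or nucleation, in which adjacent clusters merge at rates that are powers of their sizes. They proved independence of the cluster sizes, obtained an exact Smoluchowski equation, and showed that blow-up takes a finite time for powers in $(0,1]$ and is immediate for larger powers. In the sublinear range their phase diagram bounds the blow-up time but gives no critical exponent. Coagulation with growth and injection has also been analyzed by mean-field scaling theory \cite{CSgrowth}.

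Our main result concerns the approach to complete coverage. For $v(x)=(1+x)^\alpha$ with $0<\alpha<1$, and for every nucleation rate, we prove that
\begin{equation}
S(t)\asymp (t_c-t)^{\beta},\qquad \beta=\frac{2-\tau}{1+\alpha-\tau}>\frac1\alpha .
\label{main}
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between positive constants, and $\simeq$ will mean that it tends to one. Here $\tau$ is the exponent of the small-size singularity of the scaling solution of Smoluchowski's equation with kernel $x^\alpha+y^\alpha$ \cite{vDE,FL1,FL2}. The exponent $\beta$ is the same for every velocity with $v(x)\simeq x^\alpha$. For $\alpha>1$ we find $t_c=0$. The conjectured exponent is therefore correct only at $\alpha=1$.

Scaling theory predicts that $\tau$ controls the decay of the number of clusters in mean-field coagulation \cite{vDE}. Our proof makes no scaling assumption. It rests on a maximum principle for the amplitude of the scaling solution that is tangent to the true one. The idea of comparing with a family of special solutions at points of tangency comes from the theory of parabolic equations \cite{Galaktionov}.

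Section II defines the model and derives the exact distributions. Section III deals with the coverage time and with linear growth, and Section IV proves Eq.~(\ref{main}).

\section{Theory of size-dependent growth in one dimension}

Seeds form a Poisson process in space and time. The mean number of seeds born per unit length up to time $t$ is
\[
\lambda(t)=\lambda_0+\int_0^t dt'\,\gamma(t'),
\]
where $\gamma\ge0$ is locally bounded and $\lambda(t)>0$ for $t>0$. Instantaneous nucleation is the case $\lambda=1$, and continuous nucleation is the case $\lambda=\gamma t$. A seed that falls on a covered point has no effect, and any other seed starts an island of zero length. Both ends of an island of length $x$ move outward with speed $v(x)/2$, and islands merge on contact. The function $v$ is continuous, positive, and nondecreasing.

A finite set of seeds determines the evolution uniquely. Adding seeds can only enlarge the covered region, because an island that contains another one has ends that move at least as fast. We therefore define the covered region of the infinite line as the union, over $L$, of the regions covered by the seeds in $(-L,L)$. Then $S(t)$ is the probability that the origin is uncovered, and $t_c=\sup\{t:S(t)>0\}$.

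Except in the first paragraph of Section III A, we assume that for some constant $K$
\begin{equation}
v(x)\le K\,v(y)\left(1+\frac xy\right),\qquad x\ge0,\quad y\ge1.
\label{V}
\end{equation}
This holds for every concave $v$, and whenever $v(x)\asymp(1+x)^\alpha$ with $0\le\alpha\le1$. We write measures as densities, although they may contain delta functions.

\subsection{Gaps and Islands}

Fix $t$, and give a set of $n$ seeds with positions $z_i$ and birth times $t_i\le t$ the weight $\frac1{n!}\prod_i dz_i\,d\lambda(t_i)$. The Poisson law of the seeds in an interval of length $\ell$ is this weight multiplied by $e^{-\lambda\ell}$. Call a set of seeds \emph{connected} if, evolving on its own, it covers a single interval $[z,z+x]$ at time $t$. By translation invariance, the total weight of such sets can be written as
\[
e^{\lambda x}\,\Pi(x,t)\,dz\,dx ,
\]
which defines $\Pi(x,t)$.

Every finite set of seeds splits uniquely into connected sets with disjoint islands. Conversely, connected sets whose islands are disjoint at time $t$ have never interacted, since islands only grow. Consider now the seeds in $(0,\ell)$ on their own. The probability that they produce $n$ islands of lengths $x_1,\dots,x_n$ inside this interval, leaving gaps $y_0,\dots,y_n$, has the density $e^{-\lambda(y_0+\dots+y_n)}\prod_i\Pi(x_i,t)$. Let $u(\ell)$ be the probability that these seeds cover neither $0$ nor $\ell$. Summing over $n$ gives
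\begin{equation}
\int_0^\infty d\ell\,e^{-q\ell}u(\ell)=\sum_{n\ge0}\frac{\hat\Pi^n}{(q+\lambda)^{n+1}}=\frac1{Y(q,t)},
\qquad Y=q+\lambda-\hat\Pi ,
\label{Y}
\end{equation}
where $\hat\Pi(q,t)=\int dx\,e^{-qx}\Pi(x,t)$. This is the standard form for a regenerative phenomenon \cite{Kingman}. Since $u\le1$, the series converges and $Y\ge q$. Hence $\int dx\,\Pi\le\lambda$. Moreover, $Y$ is positive and concave in $q$, and nondecreasing in $t$.

Let $h_\ell$ be the probability that the seeds in $(0,\ell)$ do not cover the origin, and let $h=\lim_{\ell\to\infty}h_\ell$. The two halves of the line do not interact until one of them covers the origin, so $S=h^2$. We also have $h_\ell^2\le u(\ell)\le h_{\ell/2}^2$. The first bound is the Harris inequality, which states that decreasing events of a Poisson process are positively correlated \cite{LP}. The second follows by treating the two halves of $(0,\ell)$ separately. Thus $u(\ell)\to S$, and Eq.~(\ref{Y}) gives
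\begin{equation}
S(t)=\lim_{q\to0}\frac{q}{Y(q,t)} .
\label{S}
\end{equation}
For $t<t_c$ this forces $\int dx\,\Pi=\lambda$, and therefore
\begin{equation}
Y=q+\int dx\,(1-e^{-qx})\,\Pi(x,t),\qquad \frac1S=1+\int dx\,x\,\Pi(x,t).
\label{Ysub}
\end{equation}

For $t<t_c$, ergodicity shows that there are uncovered points arbitrarily far away on both sides. Every island is then made of finitely many seeds. A block of $n$ consecutive islands occurs when its own seeds form $n$ connected sets and the seeds on either side fail to reach it, which has probability $h^2$. The density of blocks with island lengths $x_i$ and gap lengths $y_j$ is thus
\begin{equation}
S(t)\prod_{i=1}^n\Pi(x_i,t)\prod_{j=1}^{n-1}e^{-\lambda y_j}.
\label{block}
\end{equation}
All island and gap lengths are therefore independent. The number density $N$, the gap density $f$, and the island density $g$ are
\begin{equation}
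N=\lambda S,\qquad f(x,t)=\lambda^2S\,e^{-\lambda x},\qquad g(x,t)=S\,\Pi(x,t).
\label{Nfg}
\end{equation}
In particular, the relation $N=S$ for instantaneous nucleation, which was assumed in Ref.~\cite{BK} for general $\alpha$, is exact.

\subsection{Rate Equation}

We classify connected sets by the time $t'$ of their last merger, or by the birth of their first seed if no merger occurred. Simultaneous mergers have zero weight. Two connected sets of lengths $x_1$ and $x_2$ meet during $dt'$ when their relative position lies in a window of width $[v(x_1)+v(x_2)]dt'/2$. The factor $e^{-\lambda x}$ is multiplicative in a merger. Hence births and mergers feed $\Pi$ at the rate $\gamma\delta(x)+\int_0^xdy\,v(y)\Pi(y)\Pi(x-y)$.

After time $t'$ the length follows $dX/dt=v(X)$. The remaining seeds are arbitrary points that fall on the island, and their total weight is $\exp\int_{t'}^t X\,d\lambda$. Combined with the change in $e^{-\lambda X}$, this leaves the factor $\exp(-\int_{t'}^t\lambda\,dX)$. We have thus obtained the integrated form, along characteristics, of
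\begin{equation}
\frac{\partial\Pi}{\partial t}+\frac{\partial (v\Pi)}{\partial x}
=-\lambda v\Pi+\gamma\,\delta(x)+\int_0^x dy\,v(y)\Pi(y,t)\Pi(x-y,t),
\label{rate}
\end{equation}
with $\Pi(x,0)=\lambda_0\delta(x)$. This equation is valid at all times.

The Laplace transform of Eq.~(\ref{rate}) is $\partial_t\hat\Pi=\gamma-(q+\lambda-\hat\Pi)W$, that is,
\begin{equation}
\frac{\partial\ln Y}{\partial t}=W(q,t)\equiv\int dx\,v(x)e^{-qx}\,\Pi(x,t),\qquad Y(q,0)=q.
\label{master}
\end{equation}
For $q>0$ the function $W$ is locally bounded, because $\int dx\,\Pi\le\lambda$ and $v$ grows at most linearly. So $\hat\Pi$ is continuous in $t$, and hence so is $W$. Letting $q\to0$ in the integrated form of Eq.~(\ref{master}) gives
\begin{equation}
S(t)=\exp\left[-\int_0^t dt'\,W(0,t')\right].
\label{SW}
\end{equation}
As a check, take $v=\lambda=1$. Then $\partial_tY=Y(q+1-Y)$, and the Laplace transform of $g$ is $e^{-t}(q+1)/(qe^{(q+1)t}+1)$, in agreement with Ref.~\cite{BK}.

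\section{Complete Coverage}

\subsection{Coverage Time}

Suppose first that $\int^\infty dx/v(x)<\infty$, as for $v=(1+x)^\alpha$ with $\alpha>1$. Given $t>0$, choose $\ell$ with $\int_\ell^\infty dx/v<t/2$. Almost surely, the line contains a finite run of seeds that spans a length at least $\ell$, with birth times before $t/4$ and spacings less than $v(0)t/4$. These seeds alone form one island by time $t/2$, and this island covers the whole line before time $t$. Hence $t_c=0$.

We now return to velocities that obey Eq.~(\ref{V}). We show that $t_c>0$, that $S(t)\to0$ as $t\uparrow t_c$ if $t_c$ is finite, and that
\begin{equation}
t_c<\infty\quad\text{if and only if}\quad\int_1^\infty\frac{dx}{x\,v(x)}<\infty .
\label{criterion}
\end{equation}

Let $G=Y/q\ge1$, and let a prime denote $\partial/\partial q$. Concavity gives $\int dx\,xe^{-qx}\Pi=Y'-1\le G$. Equation (\ref{V}) with $y=G$ then yields $\partial_t\ln G=W\le K(1+\lambda)v(G)$. Integrating and letting $q\to0$, we find
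\begin{equation}
\int_{1/S(t_1)}^{1/S(t_2)}\frac{dx}{x\,v(x)}\le K\int_{t_1}^{t_2}dt\,[1+\lambda(t)]
\label{osgood}
\end{equation}
whenever $t_1<t_2$ and $S(t_1)>0$. With $t_1=0$, this shows that $t_c>0$, and that $t_c=\infty$ if the integral in Eq.~(\ref{criterion}) diverges. If $t_c$ is finite, we let $t_2\downarrow t_c$ and then $t_1\uparrow t_c$, and conclude that $S(t_1)\to0$.

Suppose now that the integral converges. Switching off nucleation can only delay coverage, so we may take $\lambda$ constant for $t\ge1$. For $q<p$ we have $Y(p)-Y(q)=p-q+\int dx\,(e^{-qx}-e^{-px})\Pi$. The range $x<y$ contributes at most $\lambda py$ to this integral, and therefore
\begin{equation}
W(q,t)\ge v(y)\left[Y(p,t)-p(1+\lambda y)-Y(q,t)\right].
\label{Wlow}
\end{equation}
Put $y_n=2^{2^n}$ and $q_n=y_n^{-2}$, and choose $n_0$ with $\sum_{n\ge n_0}(2+\lambda)/y_n<\lambda/4$. Define $d_{n_0}=\lambda/2$ and $d_{n+1}=d_n-(2+\lambda)/y_n$, so that every $d_n$ exceeds $\lambda/4$. Since $W\ge v(0)\hat\Pi$, we have $\partial_tY\ge v(0)Y(\lambda-Y)$, and $Y(q_{n_0},t)$ reaches $d_{n_0}$ in a finite time.

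Once $Y(q_n,t)\ge d_n$, Eq.~(\ref{Wlow}) with $p=q_n$ and $y=y_n$ shows that $Y(q_{n+1},t)$ obeys
\[
\partial_tY\ge v(y_n)\,Y\left(d_{n+1}+y_n^{-1}-Y\right).
\]
This logistic growth starts from $Y\ge q_{n+1}=y_n^{-4}$. It reaches $d_{n+1}$ within a further time $4\ln(\lambda^2y_n^5)/[\lambda v(y_n)]$. These times have a finite sum, because
\[
\frac{\ln y_n}{2v(y_n)}\le\int_{y_{n-1}}^{y_n}\frac{dx}{x\,v(x)} .
\]
So at some finite time $Y(q_n,t)\ge\lambda/4$ for all $n\ge n_0$, and $S=0$ by Eq.~(\ref{S}). This proves Eq.~(\ref{criterion}). For example, a velocity $v\simeq(\ln x)^b$ covers the line in finite time exactly when $b>1$.

\subsection{Linear Growth}

For $v=1+x$, Eqs.~(\ref{Ysub}) and (\ref{SW}) give $dS/dt=-1+(1-\lambda)S$. The choices $\lambda=1$ and $\lambda=\gamma t$ reproduce the two solutions of Ref.~\cite{BK}. More generally, let $v(x)\simeq bx$. For every $\epsilon>0$ there is an $M$ with $|v-bx|\le M+\epsilon x$, and so $|dS/dt+b(1-S)|\le M\lambda S+\epsilon$. Hence $S\simeq b\,(t_c-t)$ for every nucleation rate.

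\section{Near-Critical Behavior}

We now take $v(x)\simeq x^\alpha$ with $0<\alpha<1$. A constant prefactor can be absorbed in the unit of time. By Section III, $0<t_c<\infty$. We shall prove that
\begin{equation}
\lim_{t\uparrow t_c}\frac{\ln S(t)}{\ln(t_c-t)}=\beta ,
\label{limit}
\end{equation}
and that the sharper result (\ref{main}) holds whenever $v(x)=x^\alpha+O(x^k)$ for some $0\le k<\alpha$.

Fix $t_0\in(0,t_c)$. The letters $C$ and $c$ denote positive constants that do not depend on $q\in[0,2]$ or on $t\in[t_0,t_c)$.

\subsection{Reference Curves}

We use the following theorem of Fournier and Lauren\c{c}ot \cite{FL1,FL2}, which confirmed predictions of van Dongen and Ernst \cite{vDE}. Smoluchowski's equation with kernel $x^\alpha+y^\alpha$ has a self-similar solution $t^{-2/(1-\alpha)}\xi(xt^{-1/(1-\alpha)})$. The profile $\xi\ge0$ has finite moments $\mu_k=\int dx\,x^k\xi$ for all $k\ge\alpha$, with $\mu_1=1$. As $x\to0$, it satisfies $\xi(x)\simeq L_0x^{-\tau}$ with $L_0>0$, where
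\begin{equation}
\tau=2-(1-\alpha)\mu_\alpha,\qquad 1<\tau<\min(3/2,\,1+\alpha).
\label{tau}
\end{equation}
We fix any such profile; its uniqueness is not needed. Writing $\rho=\tau-1$, we have $0<\rho<\alpha$ and $\beta=(1-\rho)/(\alpha-\rho)$. The inequality $\beta>1/\alpha$ is equivalent to $\rho>0$.

As is usual for coagulation equations \cite{MP}, introduce
\[
F(z)=\int dx\,(1-e^{-zx})\,\xi(x),\qquad F_\alpha(z)=\int dx\,x^\alpha e^{-zx}\xi(x).
\]
Multiplying the profile equation by $1-e^{-zx}$ and integrating gives $F-zF'=(1-\alpha)F\,(\mu_\alpha-F_\alpha)$. Thus the logarithmic slope of $F$ is
\begin{equation}
\kappa(z)\equiv\frac{zF'(z)}{F(z)}=\rho+(1-\alpha)F_\alpha(z).
\label{kappa}
\end{equation}
It decreases strictly from $\kappa(0)=1$ to $\kappa(\infty)=\rho$. Also $1-\kappa(z)\le(1-\alpha)\mu_{1+\alpha}z$, with asymptotic equality as $z\to0$.

The function $H(z)=z^{-\rho}F(z)$ is therefore strictly increasing, and $H\simeq z^{1-\rho}$ as $z\to0$. The small-$x$ behavior of $\xi$ shows that $H$ has a finite limit $H_\infty$. It also shows that $R(z)=-F_\alpha(z)/F_\alpha'(z)$ satisfies $R\simeq z/(\alpha-\rho)$ as $z\to\infty$. In particular, $R(z)\le C(1+z)$ for all $z\ge0$.

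Our reference curves have an amplitude $a>0$ and a scale $s\in(0,\infty]$:
\begin{equation}
B_{a,s}(q)=a\,q^\rho H(sq)=\int dx\,(1-e^{-qx})\,\Pi_B(x).
\label{B}
\end{equation}
Here $\Pi_B(x)=as^{-\tau}\xi(x/s)$, which becomes $aL_0x^{-\tau}$ for $s=\infty$. The curves increase with $s$. Define the moments
\[
m_k(q,t)=\int dx\,x^ke^{-qx}\Pi(x,t),\qquad b_k(q)=\int dx\,x^ke^{-qx}\Pi_B(x).
\]
Then
\begin{equation}
b_\alpha=a\,s^{\alpha-\rho}F_\alpha(sq),\qquad r\equiv\frac{b_\alpha}{b_{1+\alpha}}=\frac{R(sq)}{s}.
\label{r}
\end{equation}
For $s=\infty$ and $q>0$ these formulas are read as limits, so that $r=q/(\alpha-\rho)$.

\subsection{Local Amplitude}

By Eq.~(\ref{Ysub}), $G=Y/q=1+\int_0^\infty dy\,e^{-qy}\int_y^\infty dx\,\Pi$, and $G(0,t)=1/S$. Define
\[
J=-G'/G,\qquad E=qY'/Y=1-qJ .
\]
Since $\int_0^xdy\,ye^{-qy}\ge x^2e^{-qx}/2$, we have $GJ\ge m_2/2$, with equality at $q=0$. Equation (\ref{master}) gives $J(q,0)=0$ and, for $t>0$,
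\begin{equation}
\partial_tJ=-W'=\int dx\,x\,v(x)e^{-qx}\Pi>0 .
\label{J}
\end{equation}
The right-hand side is at most $C(m_1+m_2)\le C(1+J)/S$, for all $t<t_c$. By Gronwall's inequality, $J$ and $m_2$ are bounded, uniformly in $q>0$, on every interval $[0,t_1]$ with $t_1<t_c$. It follows that $G$, $J$, $W$, and $W'$ are continuous in $(q,t)$ up to $q=0$. Since $J$ increases with time, $J\ge c$ for $q\in[0,2]$ and $t\ge t_0$.

We now fit a reference curve to $Y(\cdot,t)$ at the point $q$. If $E>\rho$, define the scale $s(q,t)$ by $\kappa(sq)=E$. If $E\le\rho$, put $s=\infty$. The \emph{local amplitude} is
\begin{equation}
A(q,t)=\frac{Y(q,t)}{q^\rho H(sq)} .
\label{A}
\end{equation}
At $q=0$ the limiting values are $s=J/[(1-\alpha)\mu_{1+\alpha}]$ and $A=s^{\rho-1}/S$. Thus $A$ is positive and continuous for $q\in[0,2]$ and $t\in[t_0,t_c)$. When $E\ge\rho$, the curve $B_{A,s}$ has the same value and slope as $Y$ at $q$.

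From $qJ=1-E$ and the bound on $1-\kappa$ we get $s\ge cJ\ge c$. For $1\le q\le2$ we also have $1\le Y\le2+\lambda(t_c)$. Hence there are positive constants $a_\pm$ with
\begin{equation}
a_-\le A(q,t)\le a_+,\qquad 1\le q\le2 .
\label{edge}
\end{equation}

Next we compute the time derivative of $A$. Where $E>\rho$ and $q>0$, the variable $z=sq$ obeys $\kappa'(z)\,\partial_tz=\partial_tE=qW'$. By Eq.~(\ref{kappa}), $\partial_t\ln H(z)=(\kappa-\rho)\,\partial_tz/z=-R(z)W'/s$. Therefore
\begin{equation}
\partial_t\ln A=W+rW'=\int dx\,v(x)\,(1-rx)\,e^{-qx}\,\Pi ,
\label{Adot}
\end{equation}
with $r$ given by Eq.~(\ref{r}). This extends to $q=0$ by continuity. Since $E$ decreases strictly with time for $q>0$, Eq.~(\ref{Adot}) holds as a left derivative where $E=\rho$. Where $E<\rho$, we simply have $\partial_t\ln A=W$.

Finally, we estimate the effect of replacing $v$ by $x^\alpha$ in Eq.~(\ref{Adot}), at points with $E\ge\rho$. Since $s\ge cJ$ and $qJ\le1$,
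\[
r\le C\left(q+\frac1s\right)\le\frac CJ\le C .
\]
Furthermore, $G=Y'/E\le(1+m_1)/\rho$, so that $J\ge\rho m_2/[2(1+m_1)]$. Together with $J\ge c$, this gives $r\le C(1+m_1)/(1+m_2)$. The function $k\mapsto1+m_k$ is log-convex, so $(1+m_{1+k})/(1+m_k)\le(1+m_2)/(1+m_1)$ for $0\le k\le1$. Consequently $r\,m_{1+k}\le C(1+m_k)$. Suppose that
\begin{equation}
|v(x)-x^\alpha|\le M+\epsilon x^k
\label{vk}
\end{equation}
for all $x$, with $0\le k\le\alpha$. Using $m_0\le\lambda(t_c)$, we obtain
\begin{equation}
\left|\partial_t\ln A-(m_\alpha-r\,m_{1+\alpha})\right|\le C\left[M+\epsilon+\epsilon\,m_k(0,t)\right],
\label{error}
\end{equation}
where $C$ does not depend on $M$ or $\epsilon$.

\subsection{Maximum Principle}

A bound on the local amplitude orders $Y$ with respect to the reference curves. Fix $t$, and suppose that $A(q,t)\ge a$ for all $q\in[0,2]$. Define $\sigma(q)$ by $Y(q)=B_{a,\sigma}(q)$, with $\sigma=\infty$ where $Y\ge aH_\infty q^\rho$. This is a continuous function with values in $(0,\infty]$, and
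\begin{equation}
\sigma(0)=(aS)^{-1/(1-\rho)} .
\label{sigma0}
\end{equation}
Where $q>0$ and $\sigma$ is finite, differentiation gives
\[
\frac{q\sigma'}{\sigma}=\frac{E-\kappa(\sigma q)}{\kappa(\sigma q)-\rho}.
\]
At such points $A\ge a$ implies $s\le\sigma$, and hence $E=\kappa(sq)\ge\kappa(\sigma q)$. So $\sigma$ is nondecreasing where it is finite, and by continuity it is nondecreasing everywhere. It follows that
\begin{equation}
Y(p)\ge B_{a,\sigma(q)}(p),\qquad q\le p\le2 .
\label{order}
\end{equation}
If instead $A\le a$ on $[0,2]$, then $s\ge\sigma$ and $E\le\kappa(\sigma q)$ wherever $\sigma$ is finite. In this case $\sigma$ is nonincreasing, it is finite throughout, and the inequality (\ref{order}) is reversed.

Guided by Eq.~(\ref{edge}), define
\[
A_-(t)=\min\Big\{a_-,\ \min_{0\le q\le2}A(q,t)\Big\},\qquad
A_+(t)=\max\Big\{a_+,\ \max_{0\le q\le2}A(q,t)\Big\}.
\]
If $A_-<a_-$ or $A_+>a_+$, the corresponding extremum is attained at some $q<1$. We apply the ordering with $a=A_-$ or $a=A_+$. At the extremum $\sigma(q)=s(q,t)$, and we write $B=B_{a,s}$.

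The curve $B$ is tangent to $Y$ at $q$, and $E\ge\rho$ there. This is clear if $s$ is finite, which is always so at the maximum. If $s=\infty$ at the minimum, then $E\le\rho$ by definition, while Eq.~(\ref{order}) gives $E\ge\rho$. Thus $D=Y-B$ satisfies $D(q)=D'(q)=0$. On $[q,2]$ it is nonnegative in the case of the minimum and nonpositive in the case of the maximum.

With $c_\alpha=\alpha/\Gamma(1-\alpha)$, we have the identities
\[
x^\alpha=c_\alpha\int_0^\infty\frac{1-e^{-xy}}{y^{1+\alpha}}\,dy,\qquad
x^{1+\alpha}=(1+\alpha)c_\alpha\int_0^\infty\frac{e^{-xy}-1+xy}{y^{2+\alpha}}\,dy .
\]
Integrating them against $e^{-qx}\Pi$ and $e^{-qx}\Pi_B$, and using Eqs.~(\ref{Ysub}) and (\ref{B}), we find
\begin{align}
m_\alpha-b_\alpha&=c_\alpha\int_0^\infty\frac{D(q+y)-y}{y^{1+\alpha}}\,dy,\label{id1}\\
b_{1+\alpha}-m_{1+\alpha}&=(1+\alpha)c_\alpha\int_0^\infty\frac{D(q+y)}{y^{2+\alpha}}\,dy .\label{id2}
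\end{align}
For $y\le1$, the function $D(q+y)$ has a definite sign, and the term $-y$ contributes only a constant. For $y>1$, Eq.~(\ref{Ysub}) gives
\[
-B(q+y)\le D(q+y)-y\le1+\lambda(t_c).
\]
In the case of the minimum we also have $B(p)\le a_-H_\infty p^\rho$, with $\rho<\alpha$. Hence both right-hand sides in Eqs.~(\ref{id1}) and (\ref{id2}) are at least $-C$ at the minimum, and at most $C$ at the maximum. Since $b_\alpha=r\,b_{1+\alpha}$ and $r\le C$, we conclude that
\begin{equation}
m_\alpha-r\,m_{1+\alpha}\ge-C\quad\text{at the minimum},\qquad
m_\alpha-r\,m_{1+\alpha}\le C\quad\text{at the maximum}.
\label{touch}
\end{equation}

By Eq.~(\ref{Adot}) and the bound on $r$, $\ln A$ is locally Lipschitz in $t$, uniformly in $q$. So $\ln A_\pm$ are locally Lipschitz, and their derivatives vanish at almost every time at which $A_\pm=a_\pm$. At almost every other time, the derivative of $\ln A_+$ is at most the left derivative of $\ln A$ at a maximum point. Likewise, the derivative of $\ln A_-$ is at least the left derivative of $\ln A$ at a minimum point. Equations (\ref{error}) and (\ref{touch}) now give, for almost every $t$,
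\begin{equation}
\pm\frac{d\ln A_\pm}{dt}\le C\left[1+M+\epsilon+\epsilon\,m_k(0,t)\right].
\label{maxprinciple}
\end{equation}

\subsection{Critical Exponent}

It remains to relate $A_\pm$ to the rate of coverage. We apply the ordering at $q=0$ with $a=A_\pm$, so that the reference curve has the scale (\ref{sigma0}). Equation (\ref{id1}) requires only $D(q)=0$, and the estimates that follow it apply unchanged. By Eq.~(\ref{r}), $b_\alpha(0)=\mu_\alpha a^{\theta}S^{-1/\beta}$ with $\theta=(1-\alpha)/(1-\rho)$. Therefore
\[
\mu_\alpha A_-^\theta S^{-1/\beta}-C\le m_\alpha(0,t)\le\mu_\alpha A_+^\theta S^{-1/\beta}+C .
\]
Since $v\asymp1+x^\alpha$, we have $W(0,t)\asymp1+m_\alpha(0,t)$. Equation (\ref{SW}) then yields
\begin{equation}
c\,A_-^\theta\,S^{-1/\beta}\le-\frac{d\ln S}{dt}\le C\,A_+^\theta\,S^{-1/\beta}.
\label{final}
\end{equation}

For any $v\simeq x^\alpha$, Eq.~(\ref{vk}) holds with $k=\alpha$, with arbitrarily small $\epsilon$, and with $M$ depending on $\epsilon$. Since $m_\alpha(0,t)\le-C\,d\ln S/dt$, integrating Eq.~(\ref{maxprinciple}) gives
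\[
|\ln A_\pm|\le C_\epsilon+C\epsilon\ln(1/S).
\]
Thus $A_\pm=S^{o(1)}$, and Eq.~(\ref{final}) becomes $-dS/dt=S^{1-1/\beta+o(1)}$. Integrating up to $t_c$, where $S\to0$, gives $t_c-t=S^{1/\beta+o(1)}$. This proves Eq.~(\ref{limit}).

Suppose now that Eq.~(\ref{vk}) holds with some $k<\alpha$. H\"older's inequality gives $m_k\le Cm_\alpha^{k/\alpha}$. Consider the time interval $2^{-n-1}\le t_c-t\le2^{-n}$, with $n$ large. By Eq.~(\ref{limit}), the integral of $m_\alpha(0,t)$ over this interval is at most $Cn$. A second use of H\"older's inequality bounds the integral of $m_k(0,t)$ by $Cn^{k/\alpha}2^{-n(1-k/\alpha)}$, which is summable in $n$. So the right-hand side of Eq.~(\ref{maxprinciple}) is integrable up to $t_c$, and
\begin{equation}
c\le A_-(t)\le A_+(t)\le C .
\label{Abound}
\end{equation}
Equation (\ref{final}) now reads $-dS/dt\asymp S^{1-1/\beta}$, which integrates to $S\asymp(t_c-t)^\beta$. This proves Eq.~(\ref{main}). The velocity $(1+x)^\alpha$ is included, since it satisfies Eq.~(\ref{vk}) with $k=0$.

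The bounds (\ref{Abound}) also describe the islands near $t_c$. The average island length is $\langle x\rangle=(1-S)/N$. The average length of the island that covers a given point is $\int dx\,x^2g=2J(0,t)\asymp s(0,t)$, and $s(0,t)=[SA(0,t)]^{-1/(1-\rho)}$. Hence
\begin{equation}
\langle x\rangle\asymp(t_c-t)^{-\beta},\qquad
\int dx\,x^2g(x,t)\asymp(t_c-t)^{-1/(1+\alpha-\tau)} .
\label{lengths}
\end{equation}
The second length diverges faster than the first. The average velocity is $\langle v\rangle=W(0,t)/\lambda\asymp\langle x\rangle^{1/\beta}$, which is much smaller than $\langle x\rangle^\alpha$. This is why the approximation of Ref.~\cite{BK} gives the wrong exponent.

The numerical value of $\beta$ follows from that of $\tau$, for which bounds and variational estimates are given in Ref.~\cite{CS}. For $1/2<\alpha<1$, Eq.~(\ref{tau}) alone gives $1/\alpha<\beta<1/(2\alpha-1)$, so that $\beta$ approaches the linear-growth value $1$ as $\alpha\to1$.

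\section{Summary}

We showed that one-dimensional nucleation-and-growth with a size-dependent velocity has independent islands and exponential gaps, and that it reduces exactly to Eq.~(\ref{master}). For velocities that obey Eq.~(\ref{V}), the coverage time is finite exactly when $\int^\infty dx/[xv(x)]$ converges. For $v\simeq x^\alpha$ there are three regimes. Coverage is instantaneous for $\alpha>1$, the uncovered fraction vanishes linearly for $\alpha=1$, and it vanishes with the anomalous exponent $\beta>1/\alpha$ for $0<\alpha<1$. In each regime the exponent, or the absence of a transition time, is unaffected by the nucleation rate and by the growth law of small islands. We have bounded $S/(t_c-t)^\beta$ above and below but have not shown that it converges, and we do not have a closed formula for $\tau$.

\end{document}
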